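\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Kronecker structures from linear relations]{Kronecker structures
from linear relations: spaces of sections and Hilbert schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give short proofs of the results of Bielawski and
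Peternell on the existence of Kronecker structures on spaces of sections
over $\oP^{r-1}$ and on Hilbert schemes of curves in $\oP^n$.
\end{abstract}

\subjclass{53C28, 32G10, 14C05, 14H50}

\maketitle
\thispagestyle{empty}

Bielawski and Peternell proved in \cite[Thm.~1.14]{BP} that the sections of
a holomorphic submersion $Z\to\oP^{r-1}$ with Steiner normal bundle form a
manifold with a regular integrable $r$-Kronecker structure. They used this
theorem to describe the geometry of an open subset of the Hilbert scheme of
curves in $\oP^n$. Their proof starts from Kodaira's deformation theorem,
quotes from \cite{DK} that Steiner bundles stay Steiner under small
deformations, and obtains the bundle $E$ of the Kronecker structure as an
$(r-2)$-th direct image. For $r=2$ there is a closely related argument of
Pantilie \cite[Thm.~2.1]{Pan}, based on the splitting of bundles on $\oP^1$
and again on direct images; see also \cite{BP3,BZ}.

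Here we realise $E$ inside $\Hom(\cx^r,TM)$, as the space of linear
relations among the sections of the normal bundle. The Kronecker map is then
$a\otimes v\mapsto a(v)$. Montel's theorem shows that $E$ is locally the
kernel of a surjective holomorphic matrix. This one observation replaces
both the result of \cite{DK} and the theory of direct images. We keep from
\cite{BP} the use of Kodaira's theorem and the description of the leaves as
fibres of an evaluation map.

For Hilbert schemes the same observation makes it unnecessary to construct a
twistor space first. Instead of proving that $C\mapsto C\cap H$ is a
submersion, we only compute the kernel of its differential. We therefore
need neither the results of \cite{BP2} on normal sheaves nor the smoothness
of Hilbert schemes of points.

Section 1 contains the construction and the theorem on sections. Section 2
treats curves in $\oP^n$, for all $n\geq 3$ at once.

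\section{Kronecker structures and families of distributions}

Let $V=\cx^r$, $r\geq 2$, and let $P\simeq\oP^{r-1}$ be the space of lines
in $V$. The following notions are those of \cite{BP}.

\begin{definition} An {\em $r$-Kronecker structure of rank $k$} on a complex
manifold $M$ is a holomorphic vector bundle $E$ of rank $k$ with a
holomorphic bundle map $\alpha:E\otimes V\to TM$ which is fibrewise
injective on $E\otimes v$ for all $v\neq 0$. The subbundles
$\alpha(E\otimes v)$ form a distribution on $M\times P$. The structure is
{\em integrable} if this distribution is involutive, and {\em regular} if,
moreover, its space of leaves is a manifold.
\end{definition}

The space of leaves is not required to be Hausdorff. Example
\ref{nonH} shows that the definition has to be read in this way for the
theorem of \cite{BP} to hold.

We shall recover $(E,\alpha)$ from the distribution. Let $D$ be a
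holomorphic subbundle of rank $k$ of the pullback of $TM$ to $M\times P$.
Write $D_m$ for its restriction to $\{m\}\times P$ and
$D_{m,v}\subset T_mM$ for its fibre at $(m,[v])$. Call $D$ {\em linear at
$m$} if $D_m\simeq\sO_P(-1)^{\oplus k}$. Put
\begin{equation}\label{E}
E_m=\{a\in\Hom(V,T_mM)\;;\ a(v)\in D_{m,v}\ \text{for all $v\neq0$}\},
\qquad \alpha(a\otimes v)=a(v).
\end{equation}

\begin{lemma}\label{key} The set of points at which $D$ is linear is open.
Over this set $E$ is a holomorphic subbundle of $\Hom(V,TM)$ of rank $k$,
and $\alpha$ maps each $E_m\otimes v$, $v\neq 0$, isomorphically onto
$D_{m,v}$.
\end{lemma}

\begin{proof} Let $F$ be the bundle $(TM/D)\otimes\sO_P(1)$ on $M\times P$.
Taking sections of $0\to D_m(1)\to T_mM\otimes\sO_P(1)\to F_m\to 0$ gives
$$0\longrightarrow E_m\longrightarrow\Hom(V,T_mM)
\stackrel{\mu_m}{\longrightarrow}H^0(F_m).$$
Suppose that $D$ is linear at $o$. Then $D_o(1)$ is trivial, so
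$\dim E_o=k$, and $\mu_o$ is onto because $H^1(\sO_P)=0$.

Sections are determined by their values. We can therefore choose points
$p_1,\dots,p_h\in P$ and covectors $\xi_i$ of $F$ at $(o,p_i)$ such that
$u\mapsto\bigl(\xi_i(u(p_i))\bigr)_i$ is an isomorphism
$H^0(F_o)\to\cx^h$. Extend each $\xi_i$ holomorphically along
$M\times\{p_i\}$ near $o$. The same formula then defines maps
$\lambda_m:H^0(F_m)\to\cx^h$.

These maps are injective for $m$ near $o$. Otherwise, fixing a hermitian
metric on $F$, we find $m_j\to o$ and $u_j\in\Ker\lambda_{m_j}$ with
$\max_P|u_j|=1$. By Montel's theorem, applied in finitely many local
trivialisations of $F$, a subsequence converges uniformly to some
$u\in H^0(F_o)$. Then $\max_P|u|=1$ and $\lambda_o(u)=0$, which is
impossible.

Thus, near $o$, $E$ is the kernel of the holomorphic bundle map
$\lambda\circ\mu:\Hom(V,TM)\to\cx^h$. This map is onto at $o$, so $E$ is a
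subbundle of rank $k$ near $o$. Finally, the map $E\otimes\sO_P(-1)\to D$
given by $\alpha$ is an isomorphism along $\{o\}\times P$. Since $P$ is
compact, it is an isomorphism along $\{m\}\times P$ for all $m$ near $o$.
\end{proof}

The lemma is a case of the known rigidity of the trivial bundle, usually
deduced from cohomology and base change. The appeal to Montel's theorem is
borrowed from the classical proof that $h^0$ is semicontinuous.

\begin{proposition}\label{crit} Let $f:M\times P\to Y$ be a holomorphic map
of complex manifolds and let $D_{m,v}$ be the kernel of the differential of
$f(\cdot,[v])$ at $m$. Suppose that these kernels have constant dimension
$k$ and that the resulting bundle $D$ is linear at every point. Then
\eqref{E} is a regular integrable $r$-Kronecker structure of rank $k$.
\end{proposition}

\begin{proof} By Lemma \ref{key} it is a Kronecker structure with
distribution $D$. The map $\eta=(f,\mathrm{pr}_P):M\times P\to Y\times P$
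has $\Ker d\eta=D$, hence constant rank. So $D$ is involutive, and $\eta$ is
constant on leaves and embeds every sufficiently small transversal $T$. Such
a $T$ meets each leaf at most once and is therefore a chart for the space of
leaves. The transition maps $(\eta|_{T'})^{-1}\circ\eta|_T$ are holomorphic.
\end{proof}

\begin{remark}\label{unique} If $(E',\alpha')$ is another Kronecker
structure with distribution $D$, then $e\mapsto\alpha'(e\otimes\cdot\,)$ is
an injection $E'\to E$ of bundles of equal rank. It is thus an isomorphism,
and it carries $\alpha'$ to $\alpha$. In particular, the structures obtained
below are the ones in \cite{BP}.
\end{remark}

\begin{remark}\label{real} Let $r$ be even and let $\sigma$ be the standard
quaternionic structure of $V$. Suppose that $\tau$ is an antiholomorphic
involution of $M$ with $d\tau(D_{m,v})=D_{\tau m,\sigma v}$. Along the fixed
locus $M^\tau$ we have $TM=T^\cx M^\tau$, with conjugation $d\tau$. There
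$Ja=d\tau\circ a\circ\sigma^{-1}$ defines an antilinear map of $E$ with
$$J^2=-1,\qquad \alpha(Ja\otimes\sigma v)=d\tau\bigl(\alpha(a\otimes v)\bigr).$$
These identities say that $M^\tau$ has a {\em quaternionic} Kronecker
structure. It is integrable if $D$ is involutive.
\end{remark}

\subsection{Spaces of sections}

Let $\pi:Z\to P$ be a surjective holomorphic submersion. The normal bundle
of a section $s$ is $N_s=s^\ast\Ker d\pi$. A small deformation of the
submanifold $s(P)$ is again the image of a section, so Kodaira's theorem
\cite{Kod} takes the following form.

\smallskip
\noindent{\em If $H^1(N_o)=0$, then the sections near $o$ form a complex
manifold $S$, which is a universal family of sections at each of its points.
The map $f:S\times P\to Z$, $f(s,p)=s(p)$, is holomorphic, and its
derivative along $S$ identifies $T_sS$ with $H^0(N_s)$ for every $s\in S$.}

\begin{theorem}[\cite{BP}]\label{sections} For any $k$, the sections $s$ of
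$\pi$ for which there is an exact sequence
\begin{equation}\label{steiner}
0\to\sO_P(-1)^{\oplus k}\to\sO_P^{\oplus n}\to N_s\to0
\end{equation}
form a complex manifold $M$ of dimension $n$. It carries a natural regular
integrable $r$-Kronecker structure of rank $k$.
\end{theorem}

\begin{proof} The bundle $\sO_P(-1)$ has no cohomology and $H^1(\sO_P)=0$.
Hence \eqref{steiner} gives $H^1(N_s)=0$ and $\cx^n\simeq H^0(N_s)$.
Consequently $s\in M$ if and only if the evaluation map
$H^0(N_s)\otimes\sO_P\to N_s$ is onto, with kernel
$\sO_P(-1)^{\oplus k}$.

Let $o\in M$ and take $S$ and $f$ from Kodaira's theorem, so that
$\dim S=n$. Over $\{s\}\times P$, the derivative of $f$ along $S$ is this
evaluation map. It is onto for $s=o$, hence for all $s$ once we shrink $S$.
Its kernel $D$ is then a subbundle of rank $k$, and $M\cap S$ is the set
where $D$ is linear. This set is open by Lemma \ref{key}. The sets $M\cap S$
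glue, by universality, to make $M$ a manifold of dimension $n$. Now apply
Proposition \ref{crit} to $f:M\times P\to Z$.
\end{proof}

If $Z$ has a real structure covering $\sigma$, then $f$ is equivariant, and
Remark \ref{real} gives the quaternionic Kronecker structure on the real
sections.

\begin{example}\label{nonH} Remove from the total space of
$\sO_{\oP^1}(1)$ the half-line $(-\infty,0]$ in the fibres over $[1,0]$ and
$[0,1]$. The sections of the resulting $Z$ are the forms $ax_0+bx_1$ with
$a,b\notin(-\infty,0]$. All of them satisfy \eqref{steiner} with $k=1$,
$n=2$. The leaves over $[1,1]$ are the components of the sets $\{a+b=w\}$.
Such a set is connected for real $w>0$, while for $w=0$ it has the two
components $\pm\operatorname{Im}a>0$. These two leaves have no disjoint
neighbourhoods in the space of leaves.
\end{example}

\section{Hilbert schemes of curves in $\oP^n$}

\subsection{The Kronecker structure}

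Now let $n\geq3$ and $V=H^0(\sO_{\oP^n}(1))$, so that $r=n+1$ and $P$ is the
space of hyperplanes. For a subscheme $C\subset\oP^n$ with ideal sheaf $\sI$
we write $\sN_C={\mathcal H}om(\sI,\sO_C)$. As in \cite[\S3]{BP}, let
$M_{d,g,n}$ consist of those $C$ with Hilbert polynomial $dj+1-g$, $d\geq1$,
for which
\begin{itemize}
\item[1)] $H^1(\sN_C(-1))=0$;
\item[2)] $t:\sO_C(-1)\to\sO_C$ is injective for every nonzero $t\in V$;
\item[3)] $C$ is a local complete intersection (l.c.i.), in case $n\geq4$.
\end{itemize}
Condition 2) means that $C$ is a Cohen--Macaulay curve with no component in
a hyperplane. Both it and 3) are open conditions. We use two standard facts.

First, the tangent space of the Hilbert scheme at $C$ is
$\Hom(\sI,\sO_C)=H^0(\sN_C)$. If $H^1(\sN_C)=0$ and $C$ is l.c.i.\ or
Cohen--Macaulay of codimension $2$, then $C$ is a smooth point
\cite[\S\S2,6,8,9]{Hart}.

Second, a curve satisfying 2) and 3) has
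\begin{equation}\label{chi}
\chi(\sN_C(j))=(n+1)d+(n-1)dj-(n-3)(g-1).
\end{equation}
We recall the computation. One has $\chi(\omega_C(j))=dj+g-1$, and
$\chi(G)=\chi(\det G)+(\rk G-1)(1-g)$ for a vector bundle $G$ on $C$. In the
l.c.i.\ case $\sN_C$ is a bundle of rank $n-1$ with determinant
$\omega_C(n+1)$, and \eqref{chi} follows. For $n=3$ there is a locally free
resolution $0\to A\to B\to\sI\to0$, with $\rk B=\rk A+1$ and
$\det A\simeq\det B$. Applying ${\mathcal H}om(-,\sO_C)$ gives
$0\to\sN_C\to B^\ast|_C\to A^\ast|_C\to\omega_C(4)\to0$. Hence
$\chi(\sN_C(j))=\chi(\sO_C(j))+\chi(\omega_C(j+4))=4d+2dj$.

\begin{theorem}[\cite{BP}]\label{curves} The set $M=M_{d,g,n}$ is open in
the Hilbert scheme. If nonempty, it is smooth of dimension
$(n+1)d-(n-3)(g-1)$ and has a regular integrable $(n+1)$-Kronecker structure
of rank $k=2d-(n-3)(g-1)$. Here $E_C=H^0(\sN_C(-1))$ and $\alpha$ is
multiplication by linear forms. For odd $n$ it induces a quaternionic
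Kronecker structure on the $\sigma$-invariant curves.
\end{theorem}

\begin{proof} Let $C_0\in M$. The cokernel of
$t:\sN_{C_0}(-1)\to\sN_{C_0}$ has finite support, so 1) implies
$H^1(\sN_{C_0})=0$. Hence $C_0$ has a smooth neighbourhood $U$ of dimension
$\chi(\sN_{C_0})$, on which 2) and 3) hold. By 2) the hyperplane sections
form a flat family of schemes of length $d$, and we obtain a morphism
$$f:U\times P\to\Hilb^d(\oP^n),\qquad f(C,[t])=C\cap\{t=0\}.$$
Embed $\Hilb^d(\oP^n)$ in a projective space $Y$. This does not change the
kernels $D_{C,t}$ of the differentials of $f(\cdot,[t])$.

A tangent vector $\phi\in\Hom(\sI,\sO_C)$ is the first order deformation of
$C$ with local equations $u+\epsilon\phi(u)$, $u\in\sI$. It leaves
$C\cap\{t=0\}$ fixed exactly when $\phi(\sI)\subset t\,\sO_C(-1)$. By 2)
this means that $\phi=t\psi$ for a unique $\psi\in\Hom(\sI,\sO_C(-1))$. Thus
\begin{equation}\label{kernel}
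D_{C,t}=t\cdot H^0(\sN_C(-1)),\qquad
\dim D_{C,t}=h^0(\sN_C(-1))=k+h^1(\sN_C(-1)),
\end{equation}
where the last equality is \eqref{chi}. The dimension of a kernel is upper
semicontinuous, so 1) holds near $C_0$. Hence $M$ is open and smooth, of the
stated dimension.

On $M$ the kernels have dimension $k$, and \eqref{kernel} shows that
$D_C\simeq H^0(\sN_C(-1))\otimes\sO_P(-1)$. So Proposition \ref{crit}
applies. The injection $\psi\mapsto(t\mapsto t\psi)$ of $H^0(\sN_C(-1))$
into $E_C$ is onto, since both spaces have dimension $k$, and it turns
$\alpha$ into multiplication. Finally, for odd $n$ the standard quaternionic
structure $\sigma$ of $\cx^{n+1}$ acts on $M$, $V$ and $\Hilb^d(\oP^n)$. As
$\sigma(C\cap H)=\sigma C\cap\sigma H$, Remark \ref{real} applies.
\end{proof}

For $n=3$ this is the $4$-Kronecker structure of rank $2d$ on a manifold of
dimension $4d$.

\subsection{Twistor space}

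The twistor description of $M_{d,g,n}$ given in \cite{BP} is now a
consequence. Let $Z_d\to P$ be the bundle whose fibre at a hyperplane $H$
consists of the subschemes of $H$ of length $d$ (the l.c.i.\ ones if
$n\geq4$). These fibres are smooth of dimension $(n-1)d$, by \cite{Fog} for
$n=3$ and by the smoothness criterion above for $n\geq4$. Each
$C\in M_{d,g,n}$ gives a section $\hat C:H\mapsto C\cap H$.

\begin{proposition} The map $C\mapsto\hat C$ identifies $M=M_{d,g,n}$, with
its Kronecker structure, with an open subset of the manifold which Theorem
\ref{sections} associates to $Z_d$ and $k$.
\end{proposition}

\begin{proof} The map $C\mapsto C\cap H$ has rank $\dim M-k=(n-1)d$, so it
is a submersion to the fibre of $Z_d$. The normal bundle of $\hat C$ is
therefore $(T_CM\otimes\sO_P)/D_C$. It has a resolution of the form
\eqref{steiner}, and its space of sections is $T_CM$. Hence
$C\mapsto\hat C$ is a local biholomorphism. It preserves $D$, and so
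$(E,\alpha)$.

Suppose that $\hat C=\hat C'$. A pencil of hyperplanes with base locus
disjoint from $C$ defines a finite map $p:C\to\oP^1$, which is flat by 2). A
form of degree $j$ vanishing on $C'$ vanishes on all fibres of $p$, and so
gives the zero section of the vector bundle $p_\ast\sO_C(j)$. Thus
$C\subset C'$, and by symmetry $C=C'$.
\end{proof}

\end{document}
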